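\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\arcoth}{arcoth}

\title{Quarkonium in a Thick Target\\[1mm]
\large multiple scattering of the quark pair beyond the frozen limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A color-singlet quark pair of frozen size is known to survive a random
gauge field of thickness $L$ with a probability $\propto 1/(N^2L)$.
We drop the assumption of a frozen size. Keeping the relative motion, a
binding potential and the full SU($N$) color structure, we prove an
asymptotic formula that is uniform in the energy of the pair. It joins
the $1/L$ law to a $1/L^4$ law whose coefficient is the same for all
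states. At high energy the crossover occurs parametrically before the
formation length.
\end{abstract}

\section{Quarkonium in thick QCD matter}

The use of the J/$\psi$ as a probe of the quark-gluon plasma \cite{MS86}
requires an understanding of how a heavy $Q\bar Q$ state is attenuated
by multiple scattering. At high energy the attenuation is not
exponential, because a pair excited by one collision can be returned to
the bound state by later ones. This was first seen for positronium
\cite{Ps}.

Fujii and Matsui extended the effect to random color fields \cite{FM02}.
As summarized by Fujii \cite{HF03}, the survival probability behaves as
\begin{equation}
S\propto \frac{1}{N^2}\frac{L_{\rm in}}{L}\qquad (L\to\infty),
\label{eq:old}
\end{equation}
where $L_{\rm in}$ is the inelastic mean free path. The same paper finds
$L^{-3/2}$ in a three-dimensional diffusion model and proposes an
approximate formula for a Gaussian state at all $L$. Dominguez, Marquet
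and Wu computed the two-dipole correlator at finite $N$ in the
McLerran--Venugopalan model and again found the $1/L$ law \cite{DMW09}.

In these calculations the size of the pair is frozen. At finite energy
this must fail in a thick target, since the momentum delivered by the
medium drives the quarks apart. One way to go further is to multiply the
survival probabilities of successive formation times \cite{WM10}, which
restores an exponential law in a static medium.

The motion can be included consistently in a master equation for the
density matrix \cite{Aka15,BE18,ABE26}. For a colored pair this equation
has been solved numerically \cite{QTRAJ}, and analytically for an
unbound pair whose relative momentum is large compared with the
broadening \cite{ABCG26}. Neither gives the thick-target limit of a
bound-state probability.

Two simpler problems are close to ours. Zakharov treated positronium
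beyond the frozen limit \cite{Zak87} (see also \cite{Nik93}), and we
claim no priority for the abelian case. Barata, Blaizot and Mehtar-Tani
solved the master equation of a single quark \cite{BBM23}. They found
that the occupied phase space grows as $L^4$ beyond a length
$\propto E^{2/3}$, as in Kolmogorov's random acceleration process. This
suggests the exponents for the pair. But a bound-state probability is
measured at small separation, where the potential acts, the two quarks
scatter coherently, and color transparency slows the color relaxation.
It also tends to zero, so these effects must be controlled relative to a
vanishing quantity.

In \S2 we set up the model. In \S3 we prove the thick-target formula for
the interacting non-abelian pair, with its coefficient and with the
whole crossover from (\ref{eq:old}). To our knowledge it is new. In \S4
we discuss the high-energy case and replace the approximate formula of
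\cite{HF03} by an exact one.

\section{A master equation for the $Q\bar Q$ pair}

Let $r$ and $p$ be the relative coordinate and momentum in $d$
dimensions, and $T_1^a$, $T_2^a$ the color charges of the quark and the
antiquark. We take $N\ge3$ and
\begin{equation}
H=\frac1m\Big(\frac{p^2}{2}+v(r)\,\Theta\Big),\qquad \Theta=T_1^aT_2^a .
\end{equation}
For a fast pair of energy $E$, shared equally by the quarks, $d=2$,
$m=E/4$, and the time $t$ is the depth in the target. The factor $1/m$
in the potential expresses the time dilation. For a pair at rest in a
plasma, $d=3$ and $m$ is the reduced mass. The color structure is that
of one-gluon exchange: $\Theta=-C_F$ in the singlet and $1/(2N)$ in the
adjoint state. The real function $v$ is bounded and continuously
differentiable, with $\nabla v\to0$ at infinity. Its shape and strength
are otherwise arbitrary.

The medium is a Gaussian field, white in $t$ and diagonal in color, with
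a nonzero, isotropic and integrable spectrum $\nu(k)\ge0$. Averaging
over the field and tracing over the center of mass, one obtains the
recoilless Lindblad equation \cite{Aka15,BE18,QTRAJ}
\begin{equation}
\partial_t\rho=-i[H,\rho]+\cD\rho,\qquad
\cD\rho=-\frac12\int d^dk\,\nu(k)\,[J_k^{a\dagger},[J_k^a,\rho]],
\label{eq:master}
\end{equation}
with $J_k^a=T_1^ae^{ik\cdot r/2}+T_2^ae^{-ik\cdot r/2}$. The frozen model
of \cite{FM02,HF03} is the case $m=\infty$. We study
\begin{equation}
S=\langle\varphi|\rho(L)|\varphi\rangle
\end{equation}
for a normalized singlet state $\varphi$ and any initial density matrix.
For $\rho(0)=|\varphi\rangle\langle\varphi|$ this is the survival
probability.

The medium enters through
\begin{equation}
\Gamma(x)=\int d^dk\,\nu(k)(1-\cos k\cdot x),\qquad
\gamma(s)=2C_F\Gamma(s/2).
\end{equation}
We fix a unit of length, assume the first relation below, and define the
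momentum scale $Q(t)$ by the second:
\begin{equation}
\gamma(s)\simeq\frac{\kappa}{2}s^2\Big(\ln\frac1{s^2}\Big)^{j}
\quad(s\to0),\qquad Q^2(t)=\kappa t(\ln t)^j,\qquad j=0\ \mbox{or}\ 1 .
\end{equation}
Then $t\gamma(x/Q(t))\to x^2/2$ as $t\to\infty$, uniformly for bounded
$x$. The case $j=0$ is a spectrum with a finite second moment.
Debye-screened Coulomb scattering has $j=1$.

Below, $C$ and $c$ denote positive constants which may change from line
to line and do not depend on $t$, $L$ or $m\ge m_0>0$. For $d=2,3$ the
angular average of $1-\cos k\cdot x$ lies between two positive multiples
of $\min(1,k^2x^2)$. Hence
\begin{equation}
\Gamma(x)\ge c\min(1,x^2),\qquad
\Gamma(x')\le C\max(1,x'^2/x^2)\,\Gamma(x).
\label{eq:Gam}
\end{equation}
Also $\sqrt\Gamma$ is subadditive, because
$2\Gamma(x-x')=\int\nu\,|e^{ik\cdot x}-e^{ik\cdot x'}|^2$.

Averaging $\rho(0)$ over global color rotations does not change $S$. We
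may therefore expand the kernel of $\rho$ in two orthonormal color
matrices,
\begin{equation}
\rho(r,\bar r)=\frac1N f(r,\bar r)+\frac{2\Theta}{\sqrt{N_A}}\,g(r,\bar r),
\qquad N_A=N^2-1 .
\end{equation}
Here $f$ is the color-equilibrated part and $g$ is the deviation from
it. Put $X=(r+\bar r)/2$, $s=r-\bar r$, $\Gamma_+=\Gamma(X)$,
$\Gamma_-=\Gamma(s/2)$ and $\Sigma=[\Gamma(r)+\Gamma(\bar r)]/2$. Then
\[
-\cD\rho=\Gamma_-(T_1^a\rho T_1^a+T_2^a\rho T_2^a)
+\Gamma_+(T_1^a\rho T_2^a+T_2^a\rho T_1^a)-2\Sigma\,\Theta\rho .
\]
The first bracket multiplies $f$ by $2C_F$ and $g$ by $-1/N$. The two
brackets add up to $2(C_F+\Theta)\rho$, and
$(\Theta+C_F)(\Theta-\frac1{2N})=0$. Thus $-\cD$ acts on $(f,g)$ as
\begin{equation}
M=\frac1N\begin{pmatrix}
N_A\Gamma_- & \sqrt{N_A}\,(\Gamma_+-\Sigma)\\
\sqrt{N_A}\,(\Gamma_+-\Sigma) & (N^2-2)\Sigma+2\Gamma_+-\Gamma_-
\end{pmatrix},
\label{eq:M}
\end{equation}
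which is the matrix of \cite{DMW09} in another basis. The master
equation becomes
\begin{equation}
\Big(\partial_t-\frac im\nabla_X\!\cdot\!\nabla_s\Big)f=-\gamma f-\beta g,
\qquad
\Big(\partial_t-\frac im\nabla_X\!\cdot\!\nabla_s\Big)g=-\beta f-\mu g,
\label{eq:fg}
\end{equation}
where, with $\delta v=v(r)-v(\bar r)$,
\[
\beta=M_{12}+i\frac{\sqrt{N_A}}{2Nm}\delta v,\qquad
\mu=M_{22}-i\frac{N^2-2}{2Nm}\delta v .
\]

Let $\alpha_+=1-\cos k\cdot X$ and $\alpha_-=1-\cos(k\cdot s/2)$. Then
$\Sigma-\Gamma_+=\int\nu\,\alpha_-(1-\alpha_+)$, so $|M_{12}|\le C\gamma$.
By (\ref{eq:Gam}), $\gamma$ and $\Gamma_+$ are at most $C\Sigma$, and
$|\delta v|\le C\sqrt\gamma$. Therefore
\begin{equation}
|\beta|\le C\big(\sqrt\Sigma+m^{-1}\big)\sqrt\gamma,\qquad
|\mu|\le C\big(\sqrt\Sigma+m^{-1}\big)\sqrt\Sigma .
\label{eq:coef}
\end{equation}
The quadratic form of $NM$ is a sum of non-negative terms,
\[
(N^2-4)\Sigma|g|^2+\int d^dk\,\nu\Big[
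\alpha_-\big|\sqrt{N_A}f-(1-\alpha_+)g\big|^2
+\alpha_+(4-\alpha_+\alpha_-)|g|^2\Big].
\]
For $N\ge3$ the first term controls $\Sigma|g|^2$, and the second then
controls $\gamma|f|^2$. Writing $\|\cdot\|$ for the $L^2$ norm in
$(r,\bar r)$, we find for the purity
$y=\Tr\rho^2=\|f\|^2+\|g\|^2\le1$ that\footnote{All terms of
(\ref{eq:fg}) except the kinetic one are bounded. In the free
interaction picture $f$ and $g$ are thus continuously differentiable in
$L^2$. The commutators used in \S3 are bounded too, so no smoothness of
the initial state is needed.}
\begin{equation}
-\frac{dy}{dt}\ge c\,\cE,\qquad
\cE=\|\sqrt\gamma f\|^2+\|\sqrt\Sigma\,g\|^2 .
\label{eq:diss}
\end{equation}

\section{Finite-energy $Q\bar Q$ state in a thick random field}

Let $\rho_{\rm i}(r)$ be the size distribution of the initial state and
$\rho_{\rm f}(r)=|\varphi(r)|^2$. Write $Q=Q(L)$ and introduce the
spreading length
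\begin{equation}
\ell=\frac{QL}{\sqrt{12}\,m}.
\end{equation}
Our main result is the following. {\em Fix the two states and any
$m_0,\ell_0>0$. As $L\to\infty$, uniformly in all $m\ge m_0$ for which
$\ell\ge\ell_0$,}
\begin{equation}
\boxed{\;
S=\frac{1+o(1)}{N^2\,(Q\ell)^d}\int d^dr\,d^dr'\,
\rho_{\rm f}(r)\,\rho_{\rm i}(r')\,e^{-(r-r')^2/2\ell^2}\; }
\label{eq:main}
\end{equation}

For small $\ell$ and square-integrable distributions, the right side
reduces to
$(2\pi)^{d/2}N^{-2}Q^{-d}\int\rho_{\rm f}\rho_{\rm i}$. With $j=0$ this
gives the powers $L^{-1}$ and $L^{-3/2}$ of \cite{HF03}. At any fixed
$m$, however, $\ell\to\infty$ and
\begin{equation}
S\simeq\frac1{N^2}\Big(\frac{\sqrt{12}\,m}{\kappa L^2(\ln L)^j}\Big)^{d}.
\label{eq:univ}
\end{equation}
The power is now $L^{-4}$ for $d=2$ and $L^{-6}$ for $d=3$. The
coefficient depends neither on the potential nor on the two states. In
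particular the ratio of the $\psi'$ and J/$\psi$ probabilities tends to
one, and singlet and octet initial pairs give the same yield.

We prove (\ref{eq:main}) in five steps. The strategy of bounding an
$L^2$ norm through its dissipation is due to Nash \cite{Nash}. The use
of transport to make up for a degenerate dissipation is taken from the
theory of hypocoercivity \cite{Villani,BDMMS}; a kinetic Nash inequality
is given in \cite{HLW}. The estimates we need are all derived here.

\paragraph{(i) Color relaxation.}
The weight $\Sigma$ in (\ref{eq:diss}) vanishes for a small pair. We
show that the pair cannot stay small long enough for this to matter:
\begin{equation}
\int_t^\infty\cB(u)\,du\le C\,y(t),\qquad
\cB=\cE+\frac{\|g\|^2}{t_c},\qquad t_c=m^{3/5}.
\label{eq:budget}
\end{equation}

Let $r_c=m^{-1/4}$, $x=r_1/r_c$ and $q=r_cp_1$, where the index 1 labels
a Cartesian component. Consider the operator $A$, acting on the first
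argument of $g$, and its commutator,
\[
A=\sin x\,\frac{q}{1+q^2},\qquad
\frac i2[q^2,A]=\cos x\,\frac{q^2}{1+q^2}+\frac i2\sin x\,\frac{q}{1+q^2}.
\]
With $F=-\beta f-\mu g$, Eq.~(\ref{eq:fg}) gives
\begin{equation}
\sqrt m\,\frac{d}{dt}\re\langle g,Ag\rangle
=\re\Big\langle g,\frac i2[q^2,A]g\Big\rangle
+\sqrt m\,\re\langle F,(A+A^\dagger)g\rangle .
\label{eq:vir}
\end{equation}

Put $Z=\|\min(1,|x|)g\|$, so that $Z^2\le C\sqrt m\,\cE$ by
(\ref{eq:Gam}). The first term on the right of (\ref{eq:vir}) is at
least $\langle g,\frac{q^2}{1+q^2}g\rangle-3Z\|g\|$. The product of the
projectors on $|x|\le1$ and $|q|\le1$ has Hilbert--Schmidt norm
$\sqrt{2/\pi}<1$ on the line. Hence
\[
\big(1-\sqrt{2/\pi}\big)\|g\|\le\|1_{|x|>1}g\|+\|1_{|q|>1}g\|,
\]
and that term is at least $c\|g\|^2-CZ^2$.

For the second term, (\ref{eq:coef}) gives
$\|F/(\sqrt\Sigma+m^{-1})\|\le C\sqrt\cE$. The operator $q/(1+q^2)$ is
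the convolution in $x$ with $\frac i2\,{\rm sgn}(x)e^{-|x|}$. By
subadditivity and (\ref{eq:Gam}), a shift of $x$ by $x'$ changes
$\sqrt\Sigma$ by at most $C(1+|x'|)\sqrt{\Gamma(r_c)}$. Since also
$m^{-1}\le C\sqrt{\Gamma(r_c)}$,
\[
\big\|(\sqrt\Sigma+m^{-1})(A+A^\dagger)g\big\|
\le C\sqrt\cE+C\sqrt{\Gamma(r_c)}\,\|g\| .
\]
We insert these bounds in (\ref{eq:vir}) and absorb the term linear in
$\|g\|$. The result is
\[
c\|g\|^2\le\sqrt m\,\frac{d}{dt}\re\langle g,Ag\rangle
+C\big[\sqrt m+m\Gamma(r_c)\big]\cE .
\]
The square bracket is at most $C\sqrt m\ln(2+m)\le Ct_c$. Integration in
time, with (\ref{eq:diss}) and $|\langle g,Ag\rangle|\le y$, proves
(\ref{eq:budget}).

The condition $\ell\ge\ell_0$ means $m\le CLQ=L^{3/2+o(1)}$. Throughout
our range, therefore,
\begin{equation}
t_c/L\le L^{-1/10+o(1)} .
\label{eq:tc}
\end{equation}

\paragraph{(ii) Decay of the purity.}
Let a hat denote the Fourier transform in $X$, and define
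\[
\chi(s,\eta)=N\hat f(s,\eta)=\Tr\big[e^{i(s\cdot p-\eta\cdot r)}\rho\big],
\qquad |\chi|\le1 .
\]
We claim that for any $\varepsilon>0$ and $0<\delta\le\frac12$ there are
$R$ and $K$ with the following property. For each $t\ge Kt_c$, some time
$u\in[(1-\delta)t,t]$ satisfies
\begin{equation}
y(t)\le\frac1{N^2}\int_{\rm box}\frac{d^ds\,d^d\eta}{(2\pi)^d}\,
|\chi(s,\eta;u)|^2+\varepsilon\,y\big((1-\delta)t\big),
\label{eq:box}
\end{equation}
where the box is $|s|\le R/Q(t)$, $|\eta|\le Rm/(tQ(t))$.

Divide $[(1-\delta)t,t]$ into $n$ intervals of length $h=\delta t/n$,
and take $K\ge n/\delta$. By (\ref{eq:budget}) one of them, $I$, has
$\int_I\cB\le Cy((1-\delta)t)/n$. Since $h\ge t_c$, there is a time
$u\in I$ with $\|g(u)\|^2\le\int_I\cB$.

Along each line $ds/dt=\eta/m$, the first equation of (\ref{eq:fg})
reads
\[
\frac{d\hat f}{dt}=\sqrt\gamma\,\hat G,\qquad
G=-\sqrt\gamma f-\frac{\beta g}{\sqrt\gamma}.
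\]
By (\ref{eq:coef}) and $m^{-2}\le C/t_c$ we have $\|G\|^2\le C\cB$. The
variation of $|\hat f|^2$ along the line during $I$ is at most
$\int_I(\gamma|\hat f|^2+|\hat G|^2)$. If $\int_I\gamma\ge1$ on the
line, the minimum of $|\hat f|^2$ is at most $\int_I\gamma|\hat f|^2$.
The flow preserves $d^ds\,d^d\eta$, so all such lines together
contribute at most $C\int_I\cB$ to $\|f(u)\|^2$.

The other lines lie in the box. Indeed, by (\ref{eq:Gam}) and the
definition of $Q(t)$, there is an $x_0$ such that $\gamma(s)\ge2/h$ for
$|s|\ge x_0/Q(t)$, once $K$ and hence $t$ is large. A line with
$\int_I\gamma<1$ spends more than half of $I$ in the ball
$|s|<x_0/Q(t)$. It thus has $|\eta|/m\le4x_0/(hQ(t))$, and
$|s|\le5x_0/Q(t)$ on all of $I$. Taking $n$ large and using
$y(t)\le y(u)$, we obtain (\ref{eq:box}).

The volume of the box is a constant times
\[
P(t)=\Big(\frac{m}{t\,Q^2(t)}\Big)^d .
\]
Choose $\delta=\frac12$ and $\varepsilon=2^{-30d}$. Then
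$y(t)\le CP(t)+2^{-30d}y(t/2)$, while $P(t/2)\le8^dP(t)$. We iterate
until the time drops below $Kt_c$, where we use $y\le1$, and find
$y(t)\le CP(t)+(Kt_c/t)^{30d}$ for $t\ge Kt_c$. For smaller $t$ the last
term alone is a bound. Now $P(L)\ge L^{-2d-o(1)}$, so (\ref{eq:tc})
gives $(t_c/L)^{30d}\le P(L)$ for large $L$. Consequently, for every
initial state,
\begin{equation}
y(t)\le C\,(L/t)^{30d}P(L),\qquad 0<t\le L .
\label{eq:upper}
\end{equation}

\paragraph{(iii) Memory of the initial state.}
Put $\lambda_L=m/(LQ)=1/(\sqrt{12}\,\ell)$, which is bounded. It
suffices to prove (\ref{eq:main}) along sequences $L\to\infty$ for which
$\lambda_L\to\lambda\ge0$ and $m$ is either bounded or divergent,
because every admissible sequence has such a subsequence. We rescale,
\[
t=\theta L,\qquad s=\sigma/Q,\qquad\eta=\lambda_L\zeta,\qquad
d^ds\,d^d\eta=P(L)\,d^d\sigma\,d^d\zeta ,
\]
and write $\chi_\theta(\sigma,\zeta)$. We show that for each fixed $b>0$
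\begin{equation}
|\chi_\theta(\sigma,\zeta)-\hat\rho_{\rm i}(\lambda\zeta)|
\le Cb\sqrt\theta+o(1),
\label{eq:cont}
\end{equation}
uniformly in $0\le\theta\le1$, $|\sigma|\le b$ and $|\zeta|\le b^2$,
with $C$ independent of $b$.

Let $k_0=Q/b$ and
\[
B=\Big(1+\frac{2mH}{k_0^2}\Big)^{-1},\quad
B_0=\Big(1+\frac{p^2}{k_0^2}\Big)^{-1},\quad
Y=Be^{-i\eta\cdot r}B,\quad Y_0=B_0e^{-i\eta\cdot r}B_0 .
\]
In the operator norm $\|\cdot\|_\infty$, the resolvent identity gives
$\|B-B_0\|_\infty\le C/k_0^2$ and $\|pB\|_\infty\le Ck_0$. Since $B$
commutes with $H$,
\[
\|[H,Y]\|_\infty=\|B[p^2/2m,e^{-i\eta\cdot r}]B\|_\infty\le Ck_0|\eta|/m .
\]
The first column of (\ref{eq:M}) shows that
$\|\cD\,e^{i(s'\cdot p-\eta\cdot r)}\|_\infty\le C\gamma(s')$. The
operator $B_0=\int_0^\infty dw\,e^{-w(1+p^2/k_0^2)}$ is an average of
translations with mean square length $2d/k_0^2$. So (\ref{eq:Gam}) gives
$\|\cD Y_0\|_\infty\le C\gamma(1/k_0)$. The same bound holds for $Y$,
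because $\cD$ is bounded and $k_0^{-2}\le C\gamma(1/k_0)$. Integrating
$\partial_t\Tr\,Y\rho=\Tr\,(i[H,Y]+\cD Y)\rho$, we obtain
\begin{equation}
\big|\Tr\,Y_0[\rho(\theta L)-\rho(0)]\big|
\le C\theta\,(|\zeta|/b+b^2)+o(1).
\label{eq:Y}
\end{equation}

Since $B_0\to1$ strongly,
$\Tr\,Y_0\rho(0)\to\hat\rho_{\rm i}(\lambda\zeta)$. The case $\zeta=0$
of (\ref{eq:Y}) then gives
$\Tr\,(1-B_0)\rho(\theta L)\le C\theta b^2+o(1)$. Finally,
$\chi=\Tr[e^{is\cdot p/2}e^{-i\eta\cdot r}e^{is\cdot p/2}\rho]$, and
$|e^{is\cdot p/2}-B_0|^2\le C(1-B_0)$ for $|s|k_0\le1$. By the
Cauchy--Schwarz inequality,
$|\chi-\Tr\,Y_0\rho|\le Cb\sqrt\theta+o(1)$. This proves (\ref{eq:cont})
for $b\sqrt\theta\le1$. In the other case it is trivial.

\paragraph{(iv) The limiting distribution.}
In the new variables the first equation of (\ref{eq:fg}) is
\begin{equation}
(\partial_\theta+\zeta\cdot\nabla_\sigma)\chi_\theta
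=-L\gamma(\sigma/Q)\chi_\theta-NL\,\widehat{\beta g},
\label{eq:scaled}
\end{equation}
and $L\gamma(\sigma/Q)\to\sigma^2/2$. We solve it along the
characteristics from a fixed time $\theta_0>0$, and integrate the
solution against a smooth function $\phi(\sigma,\zeta)$ of compact
support. The last term contributes
\begin{equation}
-NL\int_{\theta_0}^\theta d\theta'\int d^d\sigma\,d^d\zeta\;
\phi_{\theta\theta'}\,\widehat{\beta g}(\theta') .
\label{eq:src}
\end{equation}
Here $\phi_{\theta\theta'}$ is $\phi$, multiplied by the damping factor
and transported back to the time $\theta'$. These functions have a
common bounded support. They converge in $L^2$, uniformly in $\theta$
and $\theta'$, to a compact family.

On this support $|\beta|\le C/L+C\omega(X)/(mQ)$, where
$\omega(X)=\sup_{|r-X|\le1}|\nabla v(r)|$. By (\ref{eq:budget}) and
(\ref{eq:upper}),
\[
\int_{\theta_0}^1d\theta'\int d^d\sigma\,d^d\zeta\,|\hat g|^2
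\le C_{\theta_0}\,t_c/L .
\]
Let $\check\phi_{\theta\theta'}(\sigma,X')$ be the Fourier transform of
$\phi_{\theta\theta'}$ in $\zeta$; the conjugate variable is
$X'=\lambda_LX$. The Plancherel identity, the Cauchy--Schwarz inequality
and $Q^2\ge cL$ bound (\ref{eq:src}) by
\[
C_{\theta_0,\phi}\Big[\sqrt{t_c/L}+m^{-7/10}\sup_{\theta,\theta'}
\big\|\omega(X'/\lambda_L)\,\check\phi_{\theta\theta'}\big\|_{L^2}\Big].
\]
The first term tends to zero by (\ref{eq:tc}). So does the second if
$m\to\infty$. If $m$ is bounded, then $\lambda_L\to0$ and
$\omega(X'/\lambda_L)\to0$ for $X'\ne0$. The second term then tends to
zero by dominated convergence and compactness.

We may thus drop the last term of (\ref{eq:scaled}). Letting
$L\to\infty$, and then $\theta_0\to0$ with the help of (\ref{eq:cont}),
we obtain
\begin{equation}
\chi_\theta\to\chi^\infty_\theta=\hat\rho_{\rm i}(\lambda\zeta)
\exp\Big[-\frac12\int_0^\theta dw\,(\sigma-w\zeta)^2\Big]
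\label{eq:lim}
\end{equation}
after integration against $\phi$, uniformly for
$\frac14\le\theta\le\frac12$.

The convergence is in fact uniform on bounded sets of
$\xi=(\sigma,\zeta)$. On such sets the operators
$e^{i(s\cdot p-\eta\cdot r)}$ compose additively up to phases $O(1/Q)$,
so the Cauchy--Schwarz inequality gives
\[
|\chi_\theta(\xi+\xi')-\chi_\theta(\xi)|
\le[2-2\,\re\chi_\theta(\xi')]^{1/2}+o(1).
\]
By (\ref{eq:cont}) with small $b$, the right side is uniformly small for
small $\xi'$ and large $L$. Hence $\chi_\theta$ is uniformly close to
its local averages, and these converge by (\ref{eq:lim}).

\paragraph{(v) The overlap.}
We apply (\ref{eq:box}) at $t=L/2$. The box is bounded in
$(\sigma,\zeta)$, so (\ref{eq:lim}) and (\ref{eq:upper}) give
\[
\limsup\int d^d\sigma\,d^d\zeta\,
\big(|\chi_{1/2}|^2+N^2|\hat g_{1/2}|^2\big)
\le\sup_{\frac{1-\delta}2\le\theta\le\frac12}
\int d^d\sigma\,d^d\zeta\,|\chi_\theta^\infty|^2+C\varepsilon .
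\]
As $\delta,\varepsilon\to0$ the right side tends to
$\int|\chi_{1/2}^\infty|^2$. Together with the local convergence, this
implies $\chi_{1/2}\to\chi^\infty_{1/2}$ and $\hat g_{1/2}\to0$ in
$L^2(d^d\sigma\,d^d\zeta)$.

Now $S=\Tr[\rho'(L/2)\rho(L/2)]$, where $\rho'$ evolves from
$|\varphi\rangle\langle\varphi|$ by the adjoint equation, that is,
(\ref{eq:master}) with $H\to-H$. The complex conjugates of its
components $f'$ and $g'$ solve (\ref{eq:fg}) with the initial state
$\varphi^*$. The convergence just proved therefore holds for $\rho'$,
with $\rho_{\rm i}\to\rho_{\rm f}$ and
$\sigma-w\zeta\to\sigma+w\zeta$ in (\ref{eq:lim}). The two exponents add
up to $-\sigma^2/2-\zeta^2/24$, and
\begin{align*}
\frac{N^2S}{P(L)}&\to\int\frac{d^d\sigma\,d^d\zeta}{(2\pi)^d}\,
\hat\rho_{\rm f}(\lambda\zeta)^*\hat\rho_{\rm i}(\lambda\zeta)\,
e^{-\sigma^2/2-\zeta^2/24}\\
&=12^{d/2}\int d^dr\,d^dr'\,\rho_{\rm f}(r)\rho_{\rm i}(r')\,
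e^{-6\lambda^2(r-r')^2}.
\end{align*}
The limit is positive, $12^{d/2}P(L)=(Q\ell)^{-d}$ and
$6\lambda_L^2=1/(2\ell^2)$. This completes the proof of (\ref{eq:main}).

\section{High-energy crossover and the Gaussian state}

We now take $d=2$. If the target is short compared with the formation
length, $L/m\to0$, the result does not depend on how the binding is
modeled. To see this, we restore the longitudinal variable $z$ of the
wave function $\varphi(r,z)$. As in \cite{HF03}, the medium does not
couple to it. Let $mH=p^2/2+h_z+W$, where $h_z$ is self-adjoint and acts
on $z$ only, and $W$ is any bounded, Hermitian, color-invariant
interaction. {\em Under the conditions of (\ref{eq:main}) and for
$L/m\to0$, the survival probability is}
\begin{equation}
S=\frac{1+o(1)}{N^2Q^2\ell^2}\int d^2r\,d^2r'
\Big|\int dz\,\varphi^*(r,z)\varphi(r',z)\Big|^2e^{-(r-r')^2/2\ell^2}.
\label{eq:z}
\end{equation}

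For the proof, let $\Phi_t$ be the evolution with $W=0$. In it $h_z$
only produces a commuting unitary factor, which tends strongly to one.
Steps (i) and (ii) are unchanged when $f$ and $g$ are operators in $z$
and $|\cdot|$ is their Hilbert--Schmidt norm. By (\ref{eq:upper}),
applied to both halves of the evolution,
\[
|\Tr\,O'\Phi_tO|\le C(L/t)^{60}P(L)\,\|O\|_1\|O'\|_1
\]
for color-invariant operators, where $\|\cdot\|_1$ is the trace norm.
Both $\Phi_t$ and its adjoint contract this norm. In the $n$th term of
the Dyson series in $W$, one time interval is at least $L/(n+1)$. That
term is therefore at most
$C(n+1)^{60}P(L)(2\|W\|_\infty L/m)^n/n!$, and the sum over $n\ge1$ is
$o(P(L))$. For $W=0$ and a finite sum of product wave functions,
(\ref{eq:z}) follows from (\ref{eq:main}) by polarization. The displayed
bound extends it to all $\varphi$.

As an example we take the Gaussian state of \cite{HF03},
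$\rho_{\rm i}=\rho_{\rm f}=e^{-r^2/r_0^2}/(\pi r_0^2)$. Then
(\ref{eq:main}) gives $S\simeq1/[N^2Q^2(r_0^2+\ell^2)]$. For $j=0$ we
write $C_F\Gamma(x)\simeq\hat qx^2/4$, so that $\kappa=\hat q/4$. A small
state has $L_{\rm in}=2/(\hat qr_0^2)$, and its formation length is
$L_f=mr_0^2$. In these terms
\begin{equation}
S\simeq\frac{2}{N^2}\frac{L_{\rm in}}{L}\,\frac1{1+(L/L_*)^3},\qquad
L_*^3=\frac{3E^2r_0^2}{\hat q}=24L_f^2L_{\rm in}.
\label{eq:gauss}
\end{equation}
For $L\gg L_*$ the radius drops out and $S\simeq12E^2/(N^2\hat q^2L^4)$.
The length $L_*$ is the analogue of the time $t_2$ of \cite{BBM23}.
Since $L_*/L_f\propto E^{-1/3}$, the usual condition $L\ll L_f$ does not
justify the frozen approximation. In the window $L_*\ll L\ll L_f$ that
approximation overestimates $S$ by the large factor $(L/L_*)^3$.

On the thin side of the crossover, the frozen problem can be solved for
all $L$. Put $m=\infty$ and $C_F\Gamma=\hat qx^2/4$. The singlet
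projector is the vector $(f,g)=(1,-\sqrt{N_A})/N$. In the basis formed
by it and $(\sqrt{N_A},1)/N$, Eq.~(\ref{eq:M}) becomes
\[
M=\frac{\hat q}{4}(r^2+\bar r^2)\,\mathcal M(u),\qquad
\mathcal M(u)=\begin{pmatrix}1&-u/\sqrt{N_A}\\[1mm]
-u/\sqrt{N_A}&\dfrac{N^2-2-(N^2-4)u}{2N_A}\end{pmatrix},
\]
with $u=2r\cdot\bar r/(r^2+\bar r^2)$. The probability $S$ is the
average of $(e^{-LM})_{11}$ with the weight
$\rho_{\rm i}(r)\rho_{\rm i}(\bar r)$. Under this weight
$(r\pm\bar r)^2$ are independent exponential variables of equal mean. So
$u$ is uniform on $[-1,1]$, and $w=(r^2+\bar r^2)/r_0^2$ is independent
of it, with density $we^{-w}$. With $\tau=L/(2L_{\rm in})$,
\[
S=\frac12\int_{-1}^1du\,\big[(1+\tau\mathcal M)^{-2}\big]_{11}
=\frac{d}{d\tau}\,\frac\tau2\int_{-1}^1du\,
\frac{a(u)}{(1+\tau)a(u)-2\tau^2u^2},
\]
where $a(u)=2N_A+\tau[N^2-2-(N^2-4)u]$. Since $\mathcal M\ge0$ on
$[-1,1]$, the quadratic denominator has roots $u_+>1$ and $u_-<-1$.
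Partial fractions give
\begin{equation}
S=\frac{d}{d\tau}\left[\frac{\tau}{1+\tau}\,
\frac{u_+^2\arcoth u_+-u_-^2\arcoth u_-}{u_+-u_-}\right].
\label{eq:exact}
\end{equation}
At large $L$ this behaves as $2L_{\rm in}/(N^2L)$, which matches
(\ref{eq:gauss}) for $L\ll L_*$. At small $L$ it is
$1-2\tau+(3+1/N_A)\tau^2+\cdots$. The approximation proposed in
\cite{HF03},
\[
\frac2{N^2}\frac1{1+2\tau}+\frac{N^2-2}{N^2}\frac1{(1+\tau)^2},
\]
has the same tail and the same slope. Its second-order coefficient is
$3+2/N^2$, so it is close to (\ref{eq:exact}) but not equal to it.

\section{Concluding Remarks}

At finite energy the $1/L$ law holds only over an intermediate range of
thickness. Equation (\ref{eq:main}) shows where it ends and what follows
it. The attenuation remains a power law, and it does not return to an
exponential. The final law (\ref{eq:univ}) has a simple meaning: a bound
state is one of about $N^2(Q\ell)^d$ states over which the medium has
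spread the pair, and it is populated like any other state near the
origin of phase space.

The result is asymptotic, and we have not estimated the rate of
convergence. Real nuclei are not many mean free paths thick. The proof
requires $N\ge3$ and a bounded potential, so the Coulomb singularity
must be smoothed and the confining force screened. For a fast pair the
longitudinal internal motion is covered only for $L\ll L_f$; beyond
that, (\ref{eq:main}) refers to a fixed sharing of the energy. The
master equation also omits gluon radiation and friction, so in a plasma
it applies only before the heavy quarks thermalize. Within this model,
(\ref{eq:univ}) has no adjustable coefficient and can serve as a
late-time test for numerical solutions of the quarkonium Lindblad
equation.

\end{document}
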